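\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\seq}{\subseteq}
\newcommand{\smd}{\mathbin{\triangle}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}

\title[A spectral proof of NIP arithmetic regularity]{A spectral proof of structure and regularity for NIP sets in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a subset of a finite group whose left translates have VC-dimension less than $k$. Conant, Pillay, and Terry showed that, up to a small error, $A$ is a union of translates of a Bohr neighborhood in a normal subgroup of bounded index, and that most translates of this neighborhood lie almost inside or almost outside $A$. We give a short proof of their theorem by linear algebra. We project the indicator function of $A$ onto the top eigenspaces of one averaging operator and round the result. The proof uses no model theory, and it yields explicit bounds.
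\end{abstract}

\maketitle

\section{Introduction and statement of results}

Green's arithmetic regularity lemma \cite{Green} describes an arbitrary subset of a finite abelian group by means of a Bohr neighborhood, on most translates of which the set is Fourier uniform. For combinatorially tame sets, uniformity can be improved to having density near $0$ or $1$. Terry and Wolf \cite{TeWo} discovered this for stable subsets of $\mathbb{F}_p^n$. Sets of bounded VC-dimension were then treated by Alon, Fox, and Zhao \cite{AFZ} in abelian groups of bounded exponent, by Sisask \cite{Sis} in all finite abelian groups, and by Conant, Pillay, and Terry \cite{CPT} in all finite groups. The purpose of this article is to give an elementary proof of the last of these results.

A subset $A$ of a group $G$ is \textbf{$k$-NIP} if the family $\{gA:g\in G\}$ shatters no set of size $k$. We write $\cB(A)$ for the Boolean algebra generated by $\{gAh:g,h\in G\}$. Let $\T=\R/\Z$, and let $d$ be the metric on $\T^r$ given by the largest coordinate distance. A \textbf{$(\delta,r)$-Bohr neighborhood} in a group $H$ is a set $\{x\in H:d(\tau(x),0)<\delta\}$, where $\tau\colon H\to\T^r$ is a homomorphism. The following is \cite[Theorem 5.7]{CPT}. It is restated with explicit constants, and proved, in Section \ref{sec:gen}.

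\begin{mainthm}
Given $k\geq 1$ and $\epsilon>0$, there is $n=n(k,\epsilon)$ such that every $k$-NIP subset $A$ of a finite group $G$ admits
\begin{enumerate}[\hspace{5pt}$\ast$]
\item a normal subgroup $H\leq G$ of index $m\leq n$,
\item a $(\delta,r)$-Bohr neighborhood $B$ in $H$, with $r\leq n$ and $\frac1n\leq\delta\leq 1$, and
\item a set $Z\seq G$ of size less than $\epsilon|G|$,
\end{enumerate}
for which the following hold.
\begin{enumerate}[$(i)$]
\item \textnormal{(structure)} Some union $D$ of at most $m(\frac{2}{\delta})^r$ translates of $B$ satisfies
\[
|(A\smd D)\setminus Z|<\epsilon|B|.
\]
\item \textnormal{(regularity)} If $g\in G\setminus Z$ then $|gB\cap A|<\epsilon|B|$ or $|gB\setminus A|<\epsilon|B|$.
\end{enumerate}
In addition, $H$ and $Z$ belong to $\cB(A)$, and $H=G$ when $G$ is abelian.
\end{mainthm}

The proof in \cite{CPT} passes to an ultraproduct. It uses generic compact domination \cite{CP,Simon}, a description of compactifications of pseudofinite groups that rests on the Breuillard--Green--Tao theorem \cite{BGT}, and a stability theorem for approximate homomorphisms. The simplest proof known to us is a later one of Conant and Terry \cite{CT}, which has three ingredients. Haussler's packing lemma shows that the approximate stabilizers of $A$ are large. Conant's noncommutative Bogolyubov lemma \cite{Co} places a Bohr neighborhood inside such a stabilizer. Finally, a technical extension of a lemma from \cite{AFZ} recovers $A$ from overlapping translates of this neighborhood. As explained in \cite{CT}, the available proofs of the second ingredient all use model theory, and the resulting bounds are ineffective.

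We also begin with a large approximate stabilizer $S$ of $A$, but we need neither of the other two ingredients. Let $T$ be the operator that averages a function over its left translates by $S$, and let $V$ be spanned by the eigenvectors of $T$ with eigenvalue at least $\frac12$. Since $S$ is large, $V$ has bounded dimension. Since $T$ almost fixes $1_A$, the projection $\phi$ of $1_A$ to $V$ is close to $1_A$. Now $G$ acts on $V$ by right translation, and by Jordan's theorem a normal subgroup of bounded index acts diagonally. This produces a Bohr neighborhood $B$ such that $\phi$ is nearly constant on \emph{every} translate of $B$. Hence, once a single small set is deleted, $1_A$ is exactly constant along $B$ (Proposition \ref{prop:key}). Structure and regularity both follow at once, and overlaps between translates play no role.

Apart from linear algebra and basic inequalities, the only result that we quote is the Sauer--Shelah Lemma; in particular, a proof of Jordan's theorem is included. We obtain $r=O_k(\epsilon^{-4k})$, $\delta^{-1}=O_k(\epsilon^{-2k})$, and $m\leq\exp(O_k(\epsilon^{-8k}))$. This supplies the effective proof sought in \cite{CT}. The index cannot be made polynomial in $\epsilon^{-1}$ (Remark \ref{rem:lower}).

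The individual tools are not new. The use of large stabilizers follows \cite{AFZ} and \cite{CT}. In abelian groups, Sisask \cite{Sis} derives structure from the uniform continuity of a convolution, by the large spectrum method that goes back to Bogolyubov. Obtaining representations from eigenspaces of a convolution operator is the idea behind the Peter--Weyl theorem, and it is used quantitatively by Gowers \cite{Gow}, Sanders \cite{San}, and Szegedy \cite{Sze}. The last of these papers also has the pointwise bound for eigenfunctions that we need. The passage from unitary groups to tori at the cost of a bounded index appears in work of Conant, Hrushovski, and Pillay \cite{CHP}. Our contribution is to apply the spectral projection defined by the stabilizer to $1_A$ itself, and to see that rounding it gives the whole theorem.

The proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:gen}. Section \ref{sec:fine} is a supplement. There we use one more lemma to recover two other results of \cite{CPT}, namely regularity with an error depending on the complexity of $B$, and the theorem on groups of bounded exponent.

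\section{Preliminaries}\label{sec:pre}

Throughout, $G$ is a finite group, and $\mu(X)=|X|/|G|$ for $X\seq G$. We give the space $L^2(G)$ of complex functions on $G$ the norm $\|v\|=(\E_{g\in G}|v(g)|^2)^{1/2}$, where $\E$ denotes the average. For an operator, $\|\cdot\|$ is the operator norm.

\subsection{NIP sets and their translates}

\begin{fact}[Sauer \cite{Sauer}, Shelah \cite{Shelah}]\label{fact:SS}
If a family of sets shatters no set of size $k$, then its members have at most $\sum_{i<k}\binom{t}{i}$ distinct intersections with any set of size at most $t$.
\end{fact}

The next lemma is usually deduced from Haussler's packing lemma, as in \cite[Lemma 2.2]{AFZ}. For our purposes a form of Dudley's sampling argument \cite{Dud} is enough.

\begin{lemma}\label{lem:stab}
Suppose $A\seq G$ is $k$-NIP and $0<\eta\leq 1$. Then the set $S=\{s\in G:\mu(sA\smd A)\leq\eta\}$ satisfies $S=S^{-1}$ and $\mu(S)\geq\lceil 2k/\eta\rceil^{-2k}$.
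\end{lemma}
\begin{proof}
Symmetry holds since $\mu$ is translation invariant. Let $t=\lceil 2k/\eta\rceil^2\geq 4$. Choose $g,h,x_1,\ldots,x_t\in G$ uniformly and independently, and let $P$ be the probability that $gA$ and $hA$ have the same intersection with $\{x_1,\ldots,x_t\}$. For fixed $x_1,\ldots,x_t$, Fact \ref{fact:SS} allows at most $t^k/2$ intersections, so $P\geq 2t^{-k}$ by Cauchy--Schwarz. For fixed $g,h$ with $h^{-1}g\notin S$, the intersections agree with probability at most $(1-\eta)^t$. So $P\leq\mu(S)+e^{-\eta t}$. Since $e^{\eta t}\geq(\eta t/2k)^{2k}\geq t^k$, we get $\mu(S)\geq t^{-k}$.
\end{proof}

\begin{lemma}\label{lem:Boolean}
For any $A\seq G$, there is a normal subgroup $N\leq G$ such that $\cB(A)$ consists of the unions of cosets of $N$. If $A$ is $k$-NIP then so is its image in $G/N$.
\end{lemma}
\begin{proof}
Left and right translations preserve $\cB(A)$, and so permute its atoms. Let $N$ be the atom containing the identity. For each $g\in G$, both $gN$ and $Ng$ are the atom containing $g$. So $gN=Ng$, and $gN=N$ when $g\in N$. Thus $N$ is a normal subgroup whose cosets are the atoms. Since $A$ is a union of cosets, a shattered set in $G/N$ lifts to a shattered set in $G$.
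\end{proof}

\subsection{Finite unitary groups}

The following is Jordan's theorem. The proof is a version of the classical argument of Bieberbach and Frobenius, with the constant found in M\"uller's account \cite{Mul}.

\begin{fact}\label{fact:Jordan}
A finite group $\Gamma$ of unitary operators on an $r$-dimensional space has an abelian normal subgroup of index at most $25^{r^2}$.
\end{fact}
\begin{proof}
Let $\Omega=\{a\in\Gamma:\|a-1\|<\frac12\}$, and let $\Gamma_0$ be the subgroup it generates. Since $\Omega$ is closed under conjugation, $\Gamma_0$ is normal. Representatives of distinct cosets of $\Gamma_0$ are at distance at least $\frac12$. So the open balls of radius $\frac14$ around them are disjoint, and they lie in the ball of radius $\frac54$ around $0$. Comparing volumes in real dimension $2r^2$ gives $[\Gamma:\Gamma_0]\leq 5^{2r^2}$.

Suppose that some $a\in\Omega$ fails to commute with some $b\in\Omega$. Fix $a$, and take such a $b$ with $\|b-1\|$ minimal. Then $c=a^{-1}bab^{-1}$ satisfies
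\[
\|c-1\|=\|(b-1)(a-1)-(a-1)(b-1)\|<\|b-1\|.
\]
So $a$ commutes with $c$, and hence with $bab^{-1}$. Let $P$ be the orthogonal projection onto an eigenspace of $a$, and let $Q=bPb^{-1}$. These projections are polynomials in $a$ and $bab^{-1}$ respectively. So they commute, which gives $(P-Q)^3=P-Q$. As $\|P-Q\|=\|P(b-1)-(b-1)P\|<1$, we must have $P=Q$. Thus $b$ preserves every eigenspace of $a$, and so commutes with $a$. This contradiction shows that $\Gamma_0$ is abelian.
\end{proof}

\section{Bohr neighborhoods}\label{sec:Bohr}

We first record a standard covering property.

\begin{lemma}\label{lem:cover}
Let $B$ be a $(\delta,r)$-Bohr neighborhood in a subgroup $H\leq G$ of index $m$, where $\delta^{-1}$ is an integer. Then any $Y\seq G$ has a subset $F$ such that $|F|\leq m\delta^{-r}$ and $Y\seq FB$.
\end{lemma}
\begin{proof}
Partition $\T^r$ into $\delta^{-r}$ half-open cubes of side $\delta$. Pull this partition back to $H$ by the homomorphism defining $B$, and translate it to each left coset of $H$. This partitions $G$ into at most $m\delta^{-r}$ cells, and $g^{-1}h\in B$ whenever $g$ and $h$ share a cell. Let $F$ contain one point of $Y$ from each cell that meets $Y$.
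\end{proof}

The next proposition is the main step. Like Lusin's theorem, it says that $1_A$ becomes continuous after a small set is removed.

\begin{proposition}\label{prop:key}
Suppose $A\seq G$ is $k$-NIP and $0<\alpha\leq 1$. Set $p=\lceil 72k/\alpha\rceil^k$ and $\delta=\frac{1}{40p}$. Then, for some $1\leq r\leq 4p^2$, there are
\begin{enumerate}[\hspace{5pt}$\ast$]
\item a normal subgroup $H\leq G$ of index at most $25^{r^2}$,
\item a $(\delta,r)$-Bohr neighborhood $B$ in $H$, and
\item a set $X\seq G$ with $\mu(X)\leq\alpha$,
\end{enumerate}
such that
\begin{equation}\label{eq:key}
1_A(gx)=1_A(g)\quad\text{whenever $x\in B$ and $g,gx\in G\setminus X$.}
\end{equation}
In addition, $H,B,X\in\cB(A)$, and $H=G$ when $G$ is abelian.
\end{proposition}
\begin{proof}
It suffices to find $H$, $B$, and $X$ without regard to $\cB(A)$. Indeed, we can then do so in the quotient $G/N$ of Lemma \ref{lem:Boolean} and take preimages. These lie in $\cB(A)$ and retain all the other properties.

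Let $\eta=\alpha/36$ and let $S$ be as in Lemma \ref{lem:stab}, so that $|G|/|S|\leq p^2$. Define an operator $T$ on $L^2(G)$ by
\[
(Tv)(g)=\E_{s\in S}\,v(sg).
\]
Its matrix has entries $1_S(hg^{-1})/|S|$, for $g,h\in G$, and is real and symmetric. Let $V$ be the sum of the eigenspaces of $T$ with eigenvalue at least $\frac12$. Let $r=\dim V$, and let $\phi$ be the orthogonal projection of $1_A$ onto $V$. Note that $V$ contains the constants and that $\|\phi\|\leq 1$.
\medskip

\noindent\emph{Claim}: $(a)$ $r\leq 4p^2$; $(b)$ $\|1_A-\phi\|^2\leq 4\eta$; $(c)$ $\max_g|v(g)|\leq 2p\|v\|$ for all $v\in V$.
\smallskip

\noindent\emph{Proof}: Part $(a)$. The sum of the squares of the eigenvalues of $T$ equals the sum of the squares of its entries, which is $|G|/|S|$. So $r/4\leq p^2$.

Part $(b)$. The function $T1_A$ is the average of the functions $1_{s^{-1}A}$ for $s\in S$, each of which is within $\sqrt{\eta}$ of $1_A$. So $\|(1-T)1_A\|\leq\sqrt{\eta}$. The operator $1-T$ preserves $V$ and $V^\perp$, and its eigenvalues on $V^\perp$ exceed $\frac12$. Therefore
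\[
\tfrac12\|1_A-\phi\|\leq\|(1-T)(1_A-\phi)\|\leq\|(1-T)1_A\|\leq\sqrt{\eta}.
\]

Part $(c)$. We can write $v=Tw$ with $w\in V$ and $\|w\|\leq 2\|v\|$. By Cauchy--Schwarz, $|v(g)|^2\leq\E_{s\in S}|w(sg)|^2\leq p^2\|w\|^2\leq 4p^2\|v\|^2$.\hfill$\dashv$
\medskip

Right translations commute with $T$, so $(\rho(x)v)(g)=v(gx)$ defines a unitary representation $\rho$ of $G$ on $V$. By Fact \ref{fact:Jordan} applied to $\rho(G)$, there is a normal subgroup $H\leq G$ of index at most $25^{r^2}$ such that $\rho(H)$ is abelian. If $G$ is abelian we take $H=G$. Commuting unitary operators have a common orthonormal eigenbasis, and in such a basis
\[
\rho(x)=\operatorname{diag}\big(e^{2\pi i\tau_1(x)},\ldots,e^{2\pi i\tau_r(x)}\big)\qquad(x\in H)
\]
for a homomorphism $\tau\colon H\to\T^r$. Let $B=\{x\in H:d(\tau(x),0)<\delta\}$. If $x\in B$ then $\|\rho(x)\phi-\phi\|\leq 2\pi\delta$, and so part $(c)$ gives
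\[
|\phi(gx)-\phi(g)|\leq 4\pi p\delta=\tfrac{\pi}{10}<\tfrac13\quad\text{for all $g\in G$.}
\]

Finally, let $X=\{g\in G:|1_A(g)-\phi(g)|\geq\frac13\}$. By part $(b)$, $\mu(X)\leq 36\eta=\alpha$. If $x\in B$ and $g,gx\notin X$, then $|1_A(gx)-1_A(g)|<\frac13+\frac13+\frac13$, which proves \eqref{eq:key}.
\end{proof}

\section{Structure and regularity: the general case}\label{sec:gen}

We now prove the main theorem. The statement in the introduction follows from the one below by taking $n=25^{16p^4}$, and by using the case $\epsilon=1$ when $\epsilon>1$.

\begin{theorem}\label{thm:main}
Suppose $A\seq G$ is $k$-NIP and $0<\epsilon\leq 1$. Set $p=\lceil 216k/\epsilon^2\rceil^k$ and $\delta=\frac{1}{40p}$. Then, for some $r\leq 4p^2$, there are
\begin{enumerate}[\hspace{5pt}$\ast$]
\item a normal subgroup $H\leq G$ of index $m\leq 25^{r^2}$,
\item a $(\delta,r)$-Bohr neighborhood $B$ in $H$, and
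\item a set $Z\seq G$ of size less than $\epsilon|G|$,
\end{enumerate}
for which the following hold.
\begin{enumerate}[$(i)$]
\item \textnormal{(structure)} Some union $D$ of at most $m\delta^{-r}$ left translates of $B$ satisfies $A\smd D\seq Z$. In particular, $|(A\smd D)\setminus Z|=0<\epsilon|B|$.
\item \textnormal{(regularity)} If $g\in G\setminus Z$ then $|gB\cap A|<\epsilon|B|$ or $|gB\setminus A|<\epsilon|B|$.
\end{enumerate}
In addition, $H$ and $Z$ belong to $\cB(A)$, and $H=G$ when $G$ is abelian.
\end{theorem}
\begin{proof}
Take $H$, $B$, and $X$ from Proposition \ref{prop:key} with $\alpha=\epsilon^2/3$, and set
\[
Z=X\cup\{g\in G:|gB\cap X|\geq\epsilon|B|\}.
\]
Since $\sum_{g\in G}|gB\cap X|=|B||X|$, we have $\mu(Z)\leq\alpha+\alpha/\epsilon<\epsilon$. The set $X$ is invariant under left translation by the subgroup $N$ of Lemma \ref{lem:Boolean}. Hence so is $Z$, and thus $Z\in\cB(A)$.

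For $(i)$, use Lemma \ref{lem:cover} to choose $F\seq A\setminus X$ with $|F|\leq m\delta^{-r}$ such that $D:=FB$ contains $A\setminus X$. By \eqref{eq:key}, $D\setminus X\seq A$. So $A\smd D\seq X\seq Z$.

For $(ii)$, fix $g\notin Z$. By \eqref{eq:key}, the set $gB\cap X$ contains $gB\setminus A$ if $g\in A$, and contains $gB\cap A$ if $g\notin A$. Since $|gB\cap X|<\epsilon|B|$, we are done.
\end{proof}

\begin{remark}\label{rem:lower}
Some exponential loss in the index is unavoidable. Let $G$ be the alternating group of degree $q\geq 5$, let $A$ be the stabilizer of a point, and let $\epsilon=1/q$. Distinct left translates of $A$ are disjoint, so $A$ is $2$-NIP. If $H=G$ then $B=G$, since $G$ is perfect, and the regularity condition fails for every $g$. So $H$ must be trivial, and $n(2,1/q)\geq q!/2$.
\end{remark}

\section{Finer regularity and the bounded exponent case}\label{sec:fine}

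Nothing in this section is needed for Theorem \ref{thm:main}. In \cite[Lemma 5.6]{CPT}, the error in the regularity condition is allowed to depend on the complexity of $B$. In \cite[Theorem 3.2]{CPT}, which concerns groups of bounded exponent, $Z$ must be a union of cosets and so cannot simply absorb $X$. We deduce both statements from Proposition \ref{prop:key} and one further lemma, without tracking bounds.

Given $A\seq G$ and integers $j\geq 0$ and $l\geq 1$, define
\begin{align*}
U_j&=\{x\in G:\mu(Ax\smd A)\leq 2^{-j}\},\\
Z_{j,l}&=\{g\in G:\mu(gU_j\cap A)\geq 1/l\text{ and }\mu(gU_j\setminus A)\geq 1/l\}.
\end{align*}
The sets $Z_{j,l}$ decrease with $j$ and increase with $l$. For $j\geq 1$ we have $U_j^{-1}U_j\seq U_{j-1}$, and hence $Z_{j,l}U_j\seq Z_{j-1,l}$. The following lemma is a finite analogue of Simon's theorem on borders of VC-sets \cite{Simon}. As in his proof, we build a shattered set by imposing one membership condition at a time.

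\begin{lemma}\label{lem:border}
Given $k\geq 1$, $\epsilon>0$, and $L\colon\Z^+\to\Z^+$, there is $J$ such that, for every $k$-NIP subset of a finite group, $\mu(Z_{j,L(j)})<\epsilon$ for some $1\leq j\leq J$.
\end{lemma}
\begin{proof}
Suppose there is a counterexample for each $J$. Pass to a subsequence along which every $\mu(Z_{j,l})$ converges, say to $z(j,l)$. Then $\sup_l z(j,l)$ decreases, as $j\to\infty$, to some $z\geq\epsilon$.

Let $M=k2^k$ and $\beta_1=\frac12(\epsilon/2)^M$. We choose positive integers $j_1<\dots<j_M$ and $l_1<\dots<l_M$ recursively. Given $\beta_t$, let $\kappa_t=\beta_t/(8M)$. Choose $j_t$ such that $2^{-j_t}\leq\kappa_t$ and $\sup_l z(j_t-1,l)<z+\kappa_t$. Then choose $l_t$ such that $z(j_t,l_t)>z-\kappa_t$, and set $\beta_{t+1}=\beta_t/(2l_t)$.

Fix a counterexample $A\seq G$ far enough along the subsequence that the sets $E_t=Z_{j_t,l_t}$ and $W_t=Z_{j_t-1,l_M}$ satisfy $\mu(E_t)>z-\kappa_t$ and $\mu(W_t)<z+\kappa_t$ for all $t\leq M$. If $s\geq t$ and $w\in U_{j_t}$, then $E_s$ and $E_sw$ are subsets of $W_t$, and each omits a part of $W_t$ of measure less than $2\kappa_t$. Together with $2^{-j_t}\leq\kappa_t$, this gives
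\begin{equation}\label{eq:inv}
\mu(Cw\smd C)\leq 4\kappa_t\quad\text{for $w\in U_{j_t}$ and $C\in\{A,\,G\setminus A,\,E_t,\ldots,E_M\}$.}
\end{equation}

List the pairs $(I,i)$ with $I\seq\{1,\ldots,k\}$ and $1\leq i\leq k$ as $(I_t,i_t)$, for $1\leq t\leq M$. Choose elements $y_I$ and $x_i$ of $G$ uniformly and independently. For $C_1,\ldots,C_M\seq G$, let $\Lambda(C_1,\ldots,C_M)$ be the probability that $y_{I_t}x_{i_t}\in C_t$ for all $t$. Let $A_t=A$ if $i_t\in I_t$, and $A_t=G\setminus A$ otherwise. Since $A$ is $k$-NIP, $\Lambda(A_1,\ldots,A_M)=0$. We reach a contradiction by proving inductively that
\[
\Lambda(A_1,\ldots,A_{t-1},E_t,\ldots,E_M)\geq\beta_t\quad\text{for $1\leq t\leq M+1$.}
\]

Conditioning on $x_1,\ldots,x_k$ and using Jensen's inequality, we have
\[
\Lambda(W_1,\ldots,W_1)\geq(\mu(W_1)^k)^{2^k}\geq(\epsilon/2)^M=2\beta_1.
\]
Each product $y_Ix_i$ is uniform, so $\Lambda(E_1,\ldots,E_M)\geq 2\beta_1-2M\kappa_1\geq\beta_1$.

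Now assume the inequality for some $t\leq M$. Let $\psi(g)$ be the probability that the $M-1$ conditions in it other than the $t$-th hold, given that $y_{I_t}x_{i_t}=g$. This conditioning amounts to substituting $x_{i_t}=y_{I_t}^{-1}g$. Among the other products, only those of the form $y_Iy_{I_t}^{-1}g$ with $I\neq I_t$ then depend on $g$, and each of these is uniform. So \eqref{eq:inv} gives
\[
|\psi(gw)-\psi(g)|\leq 4M\kappa_t=\beta_t/2\quad\text{for $g\in G$ and $w\in U_{j_t}$.}
\]
The inductive hypothesis says that $\E(1_{E_t}\psi)\geq\beta_t$, so $\psi(g)\geq\beta_t$ for some $g\in E_t$. Then $\psi\geq\beta_t/2$ on $gU_{j_t}$, and $\mu(gU_{j_t}\cap A_t)\geq 1/l_t$ by the definition of $E_t$. Hence $\E(1_{A_t}\psi)\geq\beta_{t+1}$, which is the inequality for $t+1$.
\end{proof}

For a $k$-NIP set $A\seq G$ and $j\geq 1$, let $H_j$, $B_j$, and $X_j$ be given by Proposition \ref{prop:key} with $\alpha=2^{-j-1}$. If $x\in B_j$ then $Ax\smd A\seq X_j\cup X_jx$ by \eqref{eq:key}. Thus $B_j\seq U_j$.

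\begin{theorem}\label{thm:gamma}
Given $k\geq 1$, $\epsilon>0$, and $\gamma\colon(\Z^+)^2\times(0,1]\to\R^+$, there is $n$ such that every $k$-NIP subset $A$ of a finite group $G$ admits a normal subgroup $H$ of index $m$ and a $(\delta,r)$-Bohr neighborhood $B$ in $H$, with $m,r,\delta^{-1}\leq n$, for which
\[
Z=\big\{g\in G:\min\{|gB\cap A|,|gB\setminus A|\}\geq\gamma(m,r,\delta)|B|\big\}
\]
has size less than $\epsilon|G|$. In addition, $H,B,Z\in\cB(A)$, and $H=G$ when $G$ is abelian.
\end{theorem}
\begin{proof}
The parameters $(m,r,\delta)$ of $H_j$ and $B_j$ lie in a finite set depending only on $k$ and $j$. Choose $L(j)$ so that $1/L(j)\leq\gamma(m,r,\delta)\delta^r/m$ for all triples in this set. Take $j\leq J$ from Lemma \ref{lem:border}, and let $H=H_j$ and $B=B_j$. We have $B\seq U_j$, and $\mu(B)\geq\delta^r/m$ by Lemma \ref{lem:cover}. So $Z\seq Z_{j,L(j)}$. Finally, $Z\in\cB(A)$ by Lemma \ref{lem:Boolean}.
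\end{proof}

\begin{theorem}\label{thm:exp}
Given $k,q\geq 1$ and $\epsilon>0$, there is $n$ such that every $k$-NIP subset $A$ of a finite group $G$ of exponent dividing $q$ admits a normal subgroup $K\in\cB(A)$ of index at most $n$, and unions $Z$ and $D$ of cosets of $K$ with $|Z|<\epsilon|G|$, for which the following hold.
\begin{enumerate}[$(i)$]
\item \textnormal{(structure)} $|(A\setminus Z)\smd D|<\epsilon|K|$.
\item \textnormal{(regularity)} If $g\in G\setminus Z$ then $|gK\cap A|<\epsilon|K|$ or $|gK\setminus A|<\epsilon|K|$.
\end{enumerate}
\end{theorem}
\begin{proof}
As before, Lemma \ref{lem:Boolean} lets us ignore $\cB(A)$. The homomorphism $H_j\to\T^r$ defining $B_j$ takes at most $q^r$ values. So the intersection $K_j$ of the $G$-conjugates of its kernel is a normal subgroup of $G$, contained in $U_j$, of index at most some $c_j$ depending only on $k$, $q$, and $j$. Take $j\leq J$ from Lemma \ref{lem:border} with $L(j)=\lceil c_j^2/\epsilon\rceil$, and let $K=K_j$.

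Let $Z$ be the union of the cosets $C$ of $K$ such that $\mu(C\cap A)$ and $\mu(C\setminus A)$ are both at least $1/L(j)$. Then $Z\seq Z_{j,L(j)}$, so $\mu(Z)<\epsilon$. Let $D$ be the union of the cosets $C$ with $\mu(C\setminus A)<1/L(j)$. Each coset contributes less than $1/L(j)$ to the measure of $(A\setminus Z)\smd D$. Since $c_j/L(j)\leq\epsilon\mu(K)$, both $(i)$ and $(ii)$ follow.
\end{proof}

\end{document}
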